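# Sharp Bounds for Sparse Combinatorial Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-adaptive combinatorial group testing identifies up to $d$ defective items among $n$ by pooled tests fixed in advance. When no item may be tested more than $w=ld+1$ times, Inan, Kairouz and Özgür placed the optimal number of tests between the orders $d^{2/(l+1)}n^{1/(l+1)}$ and $dn^{1/(l+1)}$. Sharper results are known for noiseless tests, either when $d$ and $w$ are fixed or at the special weights $ld+1$.

This paper treats every weight and every noise level, with all parameters free to grow. We determine the optimal number of tests for all $n$ within a factor $O(l^2)$, and within an absolute constant over a wide range of $n$. We then find the leading constant. In the noiseless case, with $w/d$ tending to a non-integer limit, our formula holds as soon as $n/w^{l+1}\to\infty$. The construction that attains it selects Reed–Solomon codewords according to a hypergraph matching of bounded size. Finally, for $w=ld+1$ with $l\ge2$ and $d\to\infty$, we show that the optimum is $(1+o(1))\,w\max\{w,n^{1/(l+1)}\}$ whenever $n/w^l\to\infty$. The Kautz–Singleton construction is therefore asymptotically optimal even where it exceeds the counting bound by a power of $d$.

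## I. Introduction

In group testing, a population of $n$ items contains at most $d$ defective ones, and a test on a subset reports whether it contains a defective [1]. The standard non-adaptive, zero-error designs are disjunct matrices [2], whose rows are tests and whose columns are items. A $(d,\nu)$-disjunct matrix identifies the defectives even if $\lfloor\nu/2\rfloor$ outcomes are wrong. For $\nu=0$, $n\ge d^2$ and unrestricted columns, the optimal number of tests lies between $\Omega(d^2\log_d n)$ and $O(d^2\log n)$ [3], [4].

Motivated by energy-limited random access, Inan, Kairouz and Özgür [5] restricted each item to at most $w$ tests. Let $T=T(n,d,\nu,w)$ be the least number of rows of a $(d,\nu)$-disjunct matrix with $n$ columns, each of weight at most $w$. They showed that individual testing is optimal for $\nu<w\le d+\nu$. For $w=ld+\nu+1$ with $l$ fixed and $n$ large, they bounded $T$ between the orders $w^{2/(l+1)}n^{1/(l+1)}$ and $wn^{1/(l+1)}$.

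We consider all weights $w>d+\nu$. Throughout, $n,d\ge2$ and

$$w=ld+\nu+1+s,\qquad l\ge1,\qquad 0\le s<d.$$

We also put

$$k=l+1,\qquad b=ks+l,\qquad c=w-b,\qquad \gamma=\frac cw,\qquad Q=(\gamma n)^{1/k}.$$

Note that $c=l(d-s-1)+\nu+1\ge1$. Our results are as follows.

1. For all parameters, $T$ equals $\min\{(\nu+1)n,\ w\max\{w,Q\}\}$ within a factor $O(k^2)$. The factor is an absolute constant once $Q\ge w$, and also for smaller $Q$ when $l$ is large (Theorem 1).

2. If $w/l\to\infty$ and $Q\gg w/\gamma+\gamma^{1-l}$, then (Theorem 2)
$$T\sim w(\theta n)^{1/k},\qquad \theta=\min\{(1-s/w)^k,\ 1-(1-\gamma)^k\}.$$

3. If $l\ge2$, $\gamma\to1$ and $n\gg w^l$, then $T\sim w\max\{w,n^{1/k}\}$ (Theorem 3).

Asymptotic statements refer to arbitrary sequences of parameters, and $x\gg y$ means $x/y\to\infty$. Logarithms are to base 2.

### A. Comparison with Prior Work

Noiseless disjunct matrices are also called cover-free families. Erdős, Frankl and Füredi [6] proved $n\le\binom tk/\binom{w-1}{l}$ for such a matrix with $t$ rows and constant weight $w$. The closest work to ours is by Frankl and Füredi [7]. For **fixed** $d$ and $w$, they expressed the asymptotic optimum through the Erdős matching problem.

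For $s=\nu=0$ and constant weight, Chin [8] recently proved $n\le\binom tk/\binom wk$ whenever $t>w+(w-l)(w-l-1)/l$. After padding the columns to equal weight, this already closes the noiseless gap of [5] for $n\ge w^k$. We do not claim that case, nor the case $l=1$, $s=0$ treated in [5].

| Source | Weights | Noise | Range | Conclusion |
|---|---|---|---|---|
| [5] | $s=0$ | any | $n\ge w^k$ | $T$ within a factor $O(w^{1-2/k})$ |
| [7] | any | none | $w$ fixed, $n\to\infty$ | leading constant |
| [8] | $s=0$ | none | $n\ge w^k$ | leading constant |
| Theorem 1 | any | any | all $n$ | order of $T$ |
| Theorem 2 | any | any | $Q\gg w/\gamma+\gamma^{1-l}$ | leading constant |
| Theorem 3 | $s=o(w)$, $l\ge2$ | any | $n\gg w^l$ | leading constant |

*Table I. Results for fixed $l$. Leading constants, other than that of [7], are for $w\to\infty$.*

For $w=ld+1$ with $l$ fixed and $w^l\ll n\ll w^k$, the counting bounds above give only $o(d^2)$. The bounds for unrestricted columns give $\Omega(ld^2)$ [3] and $(d+1)^2$ [9]. Theorem 3 gives the asymptotic value $l^2d^2$.

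Several ideas come from earlier work. Counting private subsets goes back to [6] and is also used in [5]. Frankl and Füredi [7] connected these subsets with matchings. They also had the idea of confining the shared subsets to a sparse reserve and packing the private ones by the nibble method. Their packing problem grows with $w$, which is the obstacle to a uniform result. Our main new step, Lemma 3, replaces it by a problem of bounded size. The converse of Theorem 2 uses the recent solution of the Erdős matching conjecture for large matchings [10], on which none of our other results depends.

### B. Paper Organization

Section II collects the tools. Section III states and proves the three theorems. Section IV discusses decoding, and Section V describes what remains open. Two auxiliary proofs are in the Appendix.

## II. Preliminaries

### A. Disjunct Matrices and Private Sets

We identify a column with its support and call the rows in it its points.

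**Definition 1.** A binary matrix is *$(d,\nu)$-disjunct* if every column has more than $\nu$ points outside the union of any $d$ or fewer other columns. A subset of a column is *private* if no other column contains it, and *shared* otherwise.

Take an optimal matrix, append $w$ rows, and use them to raise every column to weight exactly $w$. Appending rows preserves disjunctness. All converse proofs in Section III refer to this padded matrix, which has $t=T+w$ rows and the following property.

> **(P)** Any $d$ or fewer shared subsets of a column cover at most $w-\nu-1=ld+s$ of its points.

Different columns have different private sets, and $\binom ti/\binom ui\le(t/(u-i+1))^i$. This gives a counting rule.

> **(C)** At most $\phi^{-1}\big(t/(u-i+1)\big)^i$ columns have $\phi\binom ui$ or more private $i$-subsets.

### B. Relevant Lower Bounds

The following estimate combines two standard arguments and is proved in Appendix A.

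**Proposition 1.** $T\ge\frac12\min\{(\nu+1)n,\ w^2/(4k^2)\}$.

### C. Disjunct Matrices via Error Correcting Codes

Let $q\ge w$ be prime. The Kautz–Singleton construction [2] fixes $w-s$ evaluation points in $\mathbb F_q$. To each polynomial $f$ of degree at most $l$ it assigns the column $\{(x,f(x))\}$. Two columns have at most $l$ common rows, so the matrix is $(d,\nu)$-disjunct. Hence

$$T\le(w-s)q\qquad\text{for every prime } q\ge\max\{w,n^{1/k}\}.\tag{1}$$

To benefit from the remaining $s$ ones, we allow some larger intersections, as in [7].

**Lemma 1.** Suppose that each column is a disjoint union $B\cup C$ with $|B|\ge b$ and $|C|\ge c$. Suppose that two columns have at most $k$ common rows, and that if they have exactly $k$, these lie in the $B$-parts of both. Then deleting some ones gives a $(d,\nu)$-disjunct matrix of constant weight $w$.

*Proof.* Shrink the parts to sizes $b$ and $c$, which preserves the hypothesis. Consider a column and at most $d$ others, of which $i$ meet it in $k$ points. They cover at most $\min\{ik,b\}+(d-i)l$ of its points. For $i\le s$ this is at most $ld+s$. For $i>s$ it is at most $b+(d-s-1)l=ld+s$. ∎

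### D. Matchings in Hypergraphs

We use two results from the literature. The first is due to Chi, Sun and Wang [10] for $k\ge3$ (see also [11]) and to Erdős and Gallai [12] for $k=2$.

**Theorem A.** For each $k\ge2$ there is $j_0$ such that the following holds for $j\ge j_0$ and $w\ge kj$. A family of $k$-subsets of a $w$-set with no $j$ pairwise disjoint members omits at least
$$\min\left\{\binom{w-j+1}{k},\ \binom wk-\binom{kj-1}{k}\right\}$$
of the $k$-subsets.

The second is Kahn's form of the Frankl–Rödl–Pippenger theorem [13].

**Theorem B.** For every $R$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let the edges of a hypergraph have size at most $R$ and carry nonnegative weights of total $W$. Suppose that the edges through any vertex have total weight at most $1$, and that those through any two distinct vertices have total weight at most $\delta$. Then there are at least $(1-\varepsilon)W$ pairwise disjoint edges.

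## III. Main Results

### A. The Order of the Number of Tests

**Theorem 1.** Let $\Phi=\min\{(\nu+1)n,\ w\max\{w,Q\}\}$ and $D=w/l$. For all parameters,
$$\frac{\Phi}{256k^2}\le T\le6\Phi .$$
If $Q\ge\min\{w,(D\log D)^2\}$, then $T=\Theta(wQ)$ with absolute implied constants.

*Proof. Converse.* We claim that every column $A$ has one of two properties: at least a fraction $1/(2w)$ of its $l$-subsets are private, or at least a fraction $\gamma/(2l)$ of its $k$-subsets are private.

Suppose that the first property fails, and order $A$ uniformly at random. With probability at least $1/2$, every interval of length $l$ is shared. Fix such an order and cut pieces from the left as long as at least $k$ points remain. Cut off the next $k$ points if they form a shared set, and the next $l$ points otherwise. Say that $\alpha$ long and $\beta$ short pieces are cut.

The leftover has at most $l$ points and lies in the last interval of length $l$. So $\alpha+\beta+1$ shared sets cover $A$, and (P) gives $\alpha+\beta\ge d$. If $\alpha>s$, then $s+1$ long pieces and $d-s-1$ other pieces cover at least $ld+s+1$ points, contrary to (P). Thus $\alpha\le s$, and
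$$l\beta\ge w-l-ks=c.$$
Each short piece starts a private interval of length $k$. The expected number of such intervals is therefore at least $c/(2l)$. There are at most $w$ intervals of length $k$, which proves the claim.

Put $x=t/(w-l)$. The claim and (C) give
$$n\le2wx^l+(2l/\gamma)x^k.$$
Hence $x^l\ge Q^k/(4c)$ or $x^k\ge Q^k/(4l)$. Since $c\le lD$, we obtain

$$T+w\ge(w-l)(4l)^{-1/l}Q\qquad\text{whenever }Q\ge D.\tag{2}$$

As $D>2$, the right side is at least $wQ/8$. If $Q\ge16$, then $T\ge wQ/16$. If $D\le Q<16$, then $n\ge2^k$, and since the columns are distinct, $T\ge k>w/16$. So $T\ge wQ/256$ whenever $Q\ge D$. Together with Proposition 1 for $Q<w$, this proves both lower bounds.

*Achievability.* Let $q\ge w$ be prime and put $r=\lceil1/(l\gamma)\rceil\le w$. Choose disjoint sets $X_B,X_C\subseteq\mathbb F_q$ of sizes $b$ and $c$. For each polynomial $f=ax^k+f_0$ with $a\in\{0,\dots,r-1\}$ and $\deg f_0\le l$, form the column with parts
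$$B=\{(x,f(x)):x\in X_B\},\qquad C=\{(x,f(x),a):x\in X_C\}.$$
We call $a$ the *tag*. Columns with the same tag have at most $l$ common rows. Columns with different tags have at most $k$ common rows, all untagged. So Lemma 1 applies. There are $rq^k$ columns and $(b+cr)q\le(1+1/l)wq$ rows. Hence

$$T\le(1+1/l)\,wq\qquad\text{for every prime }q\ge\max\{w,l^{1/k}Q\}.\tag{3}$$

Bertrand's postulate and $l^{1/k}\le3/2$ give $T\le6w\max\{w,Q\}$. Individual testing gives $T\le(\nu+1)n$. The remaining range $(D\log D)^2\le Q<w$ is treated in Appendix B. ∎

For $\nu=0$ and $d\ge d_0(\varepsilon)$, the second part applies whenever $n\ge d^{(2+\varepsilon)k}$, however large $l$ is.

### B. The Leading Constant

Recall that $\theta=\min\{(1-s/w)^k,\ 1-(1-\gamma)^k\}$. Since $s/w<1/k$, we have $\gamma/4\le\theta\le k\gamma$.

**Theorem 2.** If $w/l\to\infty$ and $Q\gg w/\gamma+\gamma^{1-l}$, then
$$T=(1+o(1))\,w(\theta n)^{1/k}.$$

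We need one lemma for each direction. For the converse, fix $0<\eta<1/4$ and put
$$j=s+\lceil\eta c/k\rceil,\qquad u=w-kj.$$
Since $u=c-1-k(j-s-1)$, we have

$$(1-\eta)c-1<u<c.\tag{4}$$

In particular $u\ge0$. Divide the columns into three classes:

- $\mathcal N_1$ consists of the columns with a private point, so $|\mathcal N_1|\le t$.
- $\mathcal N_2$ consists of the other columns that contain $j$ pairwise disjoint shared $k$-sets.
- $\mathcal N_3$ consists of all remaining columns.

**Lemma 2.** Every column in $\mathcal N_2$ has a private $l$-subset. If $\eta c\ge2kl^2$, it has at least $\frac{\eta}{2kl}\binom ul$ of them.

*Proof.* Let $A\in\mathcal N_2$ and fix $j$ disjoint shared $k$-sets in it. If all $l$-subsets were shared, then $s+1$ of these $k$-sets and $d-s-1$ further disjoint $l$-sets would violate (P). This proves the first assertion.

For the second, note that $j<d$ by (P). Let $U$ be the set of $u$ points outside the $j$ sets. Split $U$ uniformly at random into $l$-sets and a remainder of fewer than $l$ points. Say that $\sigma$ of the $l$-sets are shared and $Y$ are private. Put
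$$z=u-l\sigma<l(Y+1),\qquad e=d-j-\sigma.$$
If $e\le0$, the $j$ long sets and $d-j$ shared $l$-sets cover $ld+j>ld+s$ points, contrary to (P). So $e\ge1$.

Every single point of $A$ is shared. Take the $j$ long sets, the $\sigma$ shared $l$-sets, and $\min\{e,z\}$ of the remaining points. These are at most $d$ shared sets, so they cannot cover $A$. Therefore $z>e$, and they cover
$$kj+l\sigma+e=ld+j-(l-1)e$$
points. By (P),
$$j-s\le(l-1)e<l^2(Y+1).$$
As $j-s\ge2l^2$, this gives $Y\ge(j-s)/(2l^2)$ for every splitting. There are at most $u/l$ parts. By averaging, the fraction of private $l$-subsets of $U$ is at least $(j-s)/(2lu)\ge\eta/(2kl)$. ∎

The tagged matrix of Theorem 1 reserves separate rows for the $C$-parts. To reach the exact constant, the next construction lets the same rows serve in both parts.

**Lemma 3.** Fix integers $m\ge k\ge2$ and $1\le g<m$, and fix $0<\varepsilon<1$. Put $\rho=1-\binom{m-g}{k}/\binom mk$. There is a constant $\Lambda$ such that the following holds for all integers $1\le r\le h$ and all primes $q\ge\Lambda rh$. Some matrix with $mhq$ rows and at least $(1-\varepsilon)rq^k/\rho$ columns has the intersection property of Lemma 1, with
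$$|B|=(m-g)h,\qquad |C|=g\lfloor h/r\rfloor.$$

*Proof. Step 1: a matching of bounded size.* Take a large integer $J$ and then a much larger prime $K$. A *type* $\tau$ is a multiset of $k$ elements of $[m]$. A *pattern* is a pair $\pi=(\Gamma,\alpha)$, where $\Gamma$ is a $g$-subset of $[m]$ and
$$\alpha_i\in\{0,\dots,K-1\}\ \ (i\in\Gamma),\qquad \alpha_i\in\{0,\dots,J-1\}\ \ (i\notin\Gamma).$$
The pattern gives each type the *color* $\chi_\alpha(\tau)=\sum_{i\in\tau}\alpha_i\bmod K$, where the sum counts multiplicities. Types that avoid $\Gamma$ have colors in $I=\{0,\dots,kJ-1\}$. Call $\pi$ *good* if every type that meets $\Gamma$ has its color outside $I$. Associate with $\pi$ the edge
$$e_\pi=\{(\tau,\chi_\alpha(\tau)):\tau\text{ meets }\Gamma\},$$
which has at most $m^k$ vertices.

Choose $\pi$ uniformly at random. A given type meets $\Gamma$ with probability at most $\rho$. Given such a $\Gamma$, its color is uniform modulo $K$. So each vertex lies in $e_\pi$ with probability at most $\rho/K$, and $\pi$ is good with probability at least $1-m^kkJ/K$.

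Two vertices of the same type never lie in one edge. Two distinct types $\tau,\tau'$ have multiplicity vectors that are linearly independent over $\mathbb F_K$, because these vectors are distinct and both sum to $k<K$. Given $\Gamma$ and $i\in\Gamma\cap\tau$, there is thus an index $i'$ for which their $2\times2$ minor on $i,i'$ is nonzero. Once the other coordinates of $\alpha$ are fixed, the two colors determine $(\alpha_i,\alpha_{i'})$. So two distinct vertices lie in $e_\pi$ with probability at most $1/(KJ)$.

Give the edge of each good pattern the weight $K/\rho$ times the probability of that pattern. Vertex weights are then at most $1$, and pair weights are at most $1/(\rho J)$. For suitable $J$ and $K$, Theorem B gives a set $\mathcal M$ of at least $(1-\varepsilon/2)K/\rho$ good patterns with pairwise disjoint edges. It has the following property.

> **(M)** If two distinct patterns $(\Gamma,\alpha),(\Gamma',\alpha')\in\mathcal M$ give $\tau$ the same color, then $\tau$ avoids both $\Gamma$ and $\Gamma'$.

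Indeed, if $\tau$ meets one of these sets, the common color is outside $I$. Then $\tau$ meets the other set too, and the two edges intersect. Property (M) implies in particular that distinct patterns in $\mathcal M$ have distinct vectors $\alpha$.

*Step 2: reading colors from polynomials.* Fix an integer $H\ge4k/\varepsilon$, and put $L=KH$ and $\Lambda=L^{m+1}$. For $i\in[m]$, let $X_i$ be the set of $h$ integers in $(q/L^i,\ q/L^i+h]$. Since $q\ge\Lambda rh$, these are disjoint subsets of $\{1,\dots,q-1\}$, and we regard them as subsets of $\mathbb F_q$.

For $(\Gamma,\alpha)\in\mathcal M$ and $v\in\{0,\dots,r-1\}$, define
$$a=a(\alpha,v)=vL^m+\sum_{i=1}^mH\alpha_iL^{i-1}.$$
These integers are distinct and smaller than $rL^m<q$. The $H\alpha_i$ are base-$L$ digits of $a$, so the fractional part of $a/L^i$ lies in $[\alpha_i/K,\ \alpha_i/K+1/L)$. Also $ah/q<1/L$. Therefore

$$\frac{ax}{q}\in\frac{\alpha_i}{K}+\Big[0,\frac2L\Big)\pmod 1\qquad\text{for all }x\in X_i.\tag{5}$$

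For this $a$, take all polynomials
$$f(x)=ax^k+a'x^{k-1}+f_0(x)$$
over $\mathbb F_q$ in which $\deg f_0\le k-2$ and $a'$ is an integer with $0\le a'<(1-2k/H)q/K$. There are at least $(1-\varepsilon/2)q^k/K$ of them.

Consider $k$ points $(x_i,f(x_i))$ with distinct $x_i\in X_1\cup\dots\cup X_m$. Let $\tau$ be the type that records which sets contain the $x_i$. The polynomial of degree less than $k$ through these points is $f(x)-a\prod_i(x-x_i)$. Its coefficient of $x^{k-1}$, represented in $\{0,\dots,q-1\}$, is
$$\Delta=\Big(a'+a\sum_ix_i\Big)\bmod q.$$
By (5) and the bound on $a'$, the number $\Delta/q$ lies in $\chi_\alpha(\tau)/K+[0,1/K)$. Thus

$$\chi_\alpha(\tau)=\lfloor K\Delta/q\rfloor.\tag{6}$$

The right side depends only on the $k$ points, and not on the polynomial $f$ that produced them.

*Step 3: the matrix.* The rows are the pairs $(x,y)$ with $x\in\bigcup_iX_i$ and $y\in\mathbb F_q$. In each $X_i$, fix disjoint cells $X_{i,0},\dots,X_{i,r-1}$ of size $\lfloor h/r\rfloor$. For each pattern in $\mathcal M$, each $v$, and each $f$ from Step 2, form the column with parts
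$$B=\{(x,f(x)):x\in X_i,\ i\notin\Gamma\},\qquad C=\{(x,f(x)):x\in X_{i,v},\ i\in\Gamma\}.$$
This gives at least $(1-\varepsilon/2)^2rq^k/\rho$ columns. Their polynomials are distinct, so two columns have at most $k$ common rows. There are three cases.

- If the patterns and the values of $v$ agree, the coefficients of $x^k$ agree. There are then at most $k-1$ common rows.
- If the patterns agree and the values of $v$ differ, the cells are disjoint. All common rows then lie in both $B$-parts.
- If the patterns differ and there are $k$ common rows, (6) shows that both patterns give their type the same color. By (M), these rows lie in both $B$-parts. ∎

*Proof of Theorem 2.* By passing to subsequences, we may assume that $l$ is constant or tends to infinity. In both cases $Q\gg w$. If $l\to\infty$, then (2), (3) and the prime number theorem give $T\sim wQ$. This suffices, since $\theta^{1/k}\sim\gamma^{1/k}$. From now on $l$ is constant.

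*Converse.* Theorem 1 gives $t=O(wQ)$, and $n=Q^k/\gamma$. So $|\mathcal N_1|=o(n)$. By Lemma 2 and (4), each column of $\mathcal N_2$ has $\Omega(c^l)$ private $l$-subsets, with a constant depending only on $\eta$ and $l$. Since $Q\gg\gamma^{1-l}$,
$$|\mathcal N_2|=O(t^l/c^l)=O(Q^l/\gamma^l)=o(n).$$

We have $w\ge kj$ and $j\ge\eta(w-l)/k\to\infty$. So Theorem A applies to the shared $k$-subsets of a column in $\mathcal N_3$. For its first term, use $w-j+1\ge(1-\eta)(w-s)$. For its second term, (4) gives $kj-1\le w-(1-\eta)c$. By concavity of $x\mapsto1-(1-x)^k$,
$$\binom wk-\binom{kj-1}{k}\ge\Big(1-\big(1-(1-\eta)\gamma\big)^k\Big)\binom wk\ge(1-\eta)\big(1-(1-\gamma)^k\big)\binom wk.$$
Each column of $\mathcal N_3$ therefore has at least $(1-o(1))(1-\eta)^k\theta w^k/k!$ private $k$-subsets. There are $(1-o(1))n$ such columns and at most $t^k/k!$ subsets of size $k$. Hence
$$T+w\ge(1-o(1))(1-\eta)\,w(\theta n)^{1/k}.$$
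The term $w$ is negligible, and $\eta$ is arbitrary.

*Achievability.* By (1), $T\le(1+o(1))(w-s)n^{1/k}$, which matches the first term of $\theta$. It remains to match the second term, $\theta'=1-(1-\gamma)^k$. Pass to a subsequence on which $\gamma\to\gamma_0$. If $\gamma_0=1$, then $\theta'\to1$ and (1) suffices. Otherwise fix $\varepsilon$ and a large $m$, and choose the parameters of Lemma 3 as follows.

- If $0<\gamma_0<1$, take $g=\lfloor\gamma_0m\rfloor$, $r=1$ and $h=\lceil\max\{b/(m-g),\ c/g\}\rceil$.
- If $\gamma_0=0$, take $g=1$, $h=\lceil b/(m-1)\rceil$ and $r=\lfloor h/c\rfloor$. Then $\rho=k/m$, $r\sim1/((m-1)\gamma)$ and $\theta'\sim k\gamma$.

In both cases $|B|\ge b$ and $|C|\ge c$. Moreover, $mh/w$ and $\rho/(r\theta')$ converge to limits that tend to $1$ as $m\to\infty$.

Let $q$ be the least prime with $(1-\varepsilon)rq^k/\rho\ge n$. Then $q=\Theta(Q)$, while $rh=O(w/\gamma)=o(Q)$. So eventually $q\ge\Lambda rh$, and Lemmas 1 and 3 give
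$$T\le mhq=(1+o(1))\,mh\left(\frac{\rho n}{(1-\varepsilon)r}\right)^{1/k}.$$
Letting $m\to\infty$ and $\varepsilon\to0$ yields $T\le(1+o(1))w(\theta'n)^{1/k}$. ∎

When $l$ is fixed and $\gamma$ is bounded away from zero, the hypothesis on $Q$ is simply $n\gg w^k$. This threshold has the right order: for $w^2\le n=o(w^k)$, Theorem 1 gives $T=\Omega(w^2)$, while the formula would give $o(w^2)$.

For arbitrary $\gamma$, the hypothesis on $Q$ holds once $n\ge w^{(k+1)^2}$. Thus, for fixed $l$, Theorem 2 covers every weight when $d$ and $\nu$ are polylogarithmic in $n$ and $w\to\infty$.

As an example, let $\nu=0$, $d\to\infty$ and $n\gg d^2$. For any fixed $\varepsilon>0$,
$$T\sim\begin{cases}d\sqrt n,& d<w\le 5d/3,\\[2pt] \sqrt{(2d-w)(3w-2d)\,n},&5d/3\le w\le(2-\varepsilon)d.\end{cases}$$

### C. Below the Counting Range

The Kautz–Singleton construction needs $q\ge w-s$, so it stops improving when $n$ falls below about $w^k$. The next theorem shows that this plateau is unavoidable. Its hypothesis $\gamma\to1$ includes all weights $w=ld+\nu+1$ with $w/l\to\infty$.

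**Theorem 3.** If $l\ge2$, $\gamma\to1$ and $n\gg w^l$, then
$$T=(1+o(1))\,w\max\{w,n^{1/k}\}.$$

*Proof. Converse.* Put $z=\max\{w,n^{1/k}\}$. Note that $w/l\to\infty$ and $z^l=o(n)$. Along a subsequence with $l>w^{1/4}$, we have $w^{1/k}\to1$. Then $Q\sim z$, and (2) gives the result. So assume that $l\le w^{1/4}$.

Fix $\eta$, use the classes of Section III-B, and put
$$y=\frac{t}{(1-2\eta)w}.$$
For large $w$ we have $\eta c\ge2kl^2$ and, by (4), $u-l\ge(1-2\eta)w$. Suppose that $y\le(1-4\eta)z$ along a subsequence. Then
$$|\mathcal N_1|\le t\le z^2=o(n).$$
By Lemma 2 and (C),
$$|\mathcal N_2|\le\frac{2kl}{\eta}(1-4\eta)^lz^l=o(n),$$
since the coefficient of $z^l$ is bounded uniformly in $l$.

From each column of $\mathcal N_3$, remove a maximal family of disjoint shared $k$-sets. At least $u+k$ points remain. Keep exactly $u+k$ of them and call them the *core*. Every $k$-subset of a core is private. If $z=n^{1/k}$, then (C) gives
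$$|\mathcal N_3|\le y^k\le(1-4\eta)n.$$

If $z=w$, we use Johnson's argument [14]. Put $v=u+2$, and note that $t\le(1-2\eta)(1-4\eta)w^2\le(1-\eta)v^2$. Suppose that $N$ cores contain a given $(l-1)$-set. Removing that set leaves $N$ sets of size $v$, any two of which have at most one common point. The Cauchy–Schwarz inequality, applied to the degrees of the rows, gives
$$(Nv)^2/t\le Nv+N(N-1).$$
Hence $N\le tv/(v^2-t)\le y/\eta$. Counting pairs consisting of a core and one of its $(l-1)$-subsets, we get
$$|\mathcal N_3|\le\frac y\eta\cdot\frac{\binom t{l-1}}{\binom{u+k}{l-1}}\le\frac{y^l}{\eta}=o(n).$$

In either case the three classes contain fewer than $n$ columns, a contradiction. So eventually $T+w\ge(1-2\eta)(1-4\eta)wz$, and $\eta$ is arbitrary.

*Achievability.* Apply (1) with the least prime $q\ge z$. ∎

Because Theorem 3 allows $s>0$, its bound extends beyond disjunct matrices to zero-error schemes with any decoder.

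**Corollary 1.** Fix $l\ge2$, and let $d\to\infty$, $w=ld+\nu+1$ and $n\gg w^l$. Consider matrices of column weight at most $w$ in which the Boolean sums of any two distinct sets of at most $d$ columns differ in more than $\nu$ positions. The least number of rows of such a matrix is $(1+o(1))\,w\max\{w,n^{1/k}\}$.

*Proof.* Every $(d,\nu)$-disjunct matrix qualifies. Conversely, comparing a set of at most $d-1$ columns with the same set plus one column shows that a qualifying matrix is $(d-1,\nu)$-disjunct. Since $w=l(d-1)+\nu+1+l$, Theorem 3 applies with $d-1$ in place of $d$ and $s=l$. ∎

## IV. Encoding & Decoding

Each entry of the tagged matrix in Theorem 1 is computed by one polynomial evaluation. The same holds for Lemma 3 once the matching $\mathcal M$ is known. This matching does not depend on $h$, $r$ or $q$, and it can be found by a finite search.

For noiseless tests, the tagged matrix can be decoded by list recovery, as in [5]. At most $d$ tags appear in positive rows. For each such tag $a$, collect the points $(x,y-ax^k)$ from the positive rows that are untagged or tagged $a$. There are at most $dw$ of them. The defectives with tag $a$ correspond exactly to the polynomials of degree at most $l$ through $w$ of these points. Since $w>\sqrt{l\cdot dw}$, the Guruswami–Sudan algorithm [15] finds them. The total randomized time is linear in the number of tests, plus $\mathrm{poly}(w,\log q)$.

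## V. Conclusion & Discussion

For bounded $l$, the order of $T$ is now known for all $n$, $d$, $\nu$ and $w$. For growing $w$, its leading constant is known at every weight once $n$ exceeds a fixed power of $w$.

Two questions are not settled here. First, when $l$ is unbounded and $Q<\min\{w,(D\log D)^2\}$, we determine $T$ only within a factor $O(l^2)$. This range contains the unrestricted problem, with its gap between $d^2\log_dn$ and $d^2\log n$. Second, when $l$ is fixed and $\gamma\to0$, we do not know whether the hypothesis of Theorem 2 can be weakened to $Q\gg w$.

## Appendix

### A. Proof of Proposition 1

We first follow Bassalygo's induction (see [3]). We show that any $(d,\nu)$-disjunct matrix has at least $\min\{(\nu+1)n,\binom{d+1}2\}$ rows. This is trivial for $d=0$.

If all weights are at most $d+\nu$, then every column has at least $\nu+1$ private points. Otherwise, covering up to $d$ of its shared points would leave at most $\nu$ points. If some column has weight at least $d+\nu+1$, delete it and its rows. The result is $(d-1,\nu)$-disjunct with $n-1$ columns, and induction applies.

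Next take an optimal matrix, without padding. From each column remove a maximal family of disjoint shared $k$-sets. Since $kd>ld+s$, this family has fewer than $d$ members, so at least $\nu+1$ points remain. Keep exactly $\nu+1$ of them. Any two kept sets have at most $l$ common points. The union of $N=\min\{n,\lfloor(\nu+1)/l\rfloor+1\}$ kept sets therefore has size at least
$$N(\nu+1)-l\binom N2\ge\frac{N(\nu+1)}2.$$

The two bounds together give
$$T\ge\tfrac12\min\big\{(\nu+1)n,\ \max\{d^2,(\nu+1)^2/l\}\big\}.$$
The proposition follows because $w\le kd+\nu\le2k\max\{d,(\nu+1)/\sqrt l\}$. ∎

### B. Achievability in Theorem 1 for $(D\log D)^2\le Q<w$

We replace the Reed–Solomon code by an algebraic-geometry code, as Xing [16] did for frameproof codes. We use the following fact [17], [18]. For distinct primes $p$ and $N$, the modular curve $X_0(N)$ over $\mathbb F_{p^2}$ has genus at most $(N+1)/12$ and at least $(p-1)(N+1)/12$ rational points.

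In the present range $D^2<w=Dl$, so $w<l^2$. Hence
$$n^{1/k}\le w^{1/k}Q\le2Q.$$
Put $\lambda=2^{11}$, choose a prime $p\in[\lambda\sqrt Q,\ 2\lambda\sqrt Q]$, and let $y=12(w+1)/(p-1)$. If $y\ge1$, choose a prime $N\ne p$ in $(y,4y]$, using Bertrand's postulate twice. If $y<1$, take $N=2$, for which the genus is zero. In both cases the curve has distinct rational points $P_0,\dots,P_w$ and genus $G\le y\le48w/p$.

To each function $f$ in the Riemann–Roch space of the divisor $lP_0$, assign the column $\{(i,f(P_i)):1\le i\le w\}$. A nonzero function in this space has at most $l$ zeros. So the matrix is $(d,\nu)$-disjunct, and it has $wp^2=O(wQ)$ rows. By the Riemann–Roch theorem it has at least $p^{2(k-G)}$ columns.

Since $p\ge\lambda D\log D$ and $D>2$,
$$\frac{2G}{k}\log p\le\frac{96D\log p}{p}\le\frac{96(\log\lambda+2)}{\lambda}<1.$$
The number of columns is therefore at least $(p^2/2)^k\ge(2Q)^k\ge n$. ∎
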